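\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ra}{\rightarrow}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fl}{Fl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title[Coherent systems with prescribed bundle]{Coherent Systems of Genus 0:\\ existence results for a prescribed bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vector bundle, coherent system, splitting type, Hilbert function}
\subjclass[2020]{Primary: 14H60; Secondary: 13D40, 16G20}

\begin{abstract}
For every vector bundle $E$ on the projective line, we determine the pairs $(k,\alpha)$ for which $E$ carries an $\alpha$-stable coherent system with $k$ sections. The general answer is a numerical criterion, inductive in $k$. When every summand of $E$ has degree at least $\frac k2-1$, we reduce it to three explicit conditions. This gives a closed solution for all bundles when $k\le4$. The three conditions no longer suffice for the next value of $k$.
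\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be a vector bundle of rank $n$ and degree $d$ on a smooth projective curve and let $V\subset H^0(E)$ be a subspace of dimension $k$. The pair $(E,V)$ is known as a {\it coherent system of type} $(n,d,k)$. Its slope with respect to a real parameter $\alpha$ is
$$
\mu_\alpha(E,V):=\frac{d+\alpha k}{n}.
$$
It is {\it $\alpha$-stable} when $\mu_\alpha(F,W)<\mu_\alpha(E,V)$ for all other pairs made up of a non-zero subbundle $F\subset E$ and a subspace $W\subset V\cap H^0(F)$. The moduli space of these objects is written $G(\alpha;n,d,k)$.

The existence problem on $\PP^1$ was taken up by Lange and Newstead. They proved in \cite{ln1} that a non-empty $G(\alpha;n,d,k)$ is irreducible and that, at its general point, $E$ has generic splitting type. They also gave necessary bounds on $\alpha$ and settled the cases $k\le2$. The main theorem of \cite{ln2} (Theorem 8.4, supplemented by Theorem 9.2) settles the case $k=3$, and the same paper treats one example with $k=4$. For $k>n$, Newstead and Teixidor i Bigas \cite{nt} obtained a full answer when $n$ divides $d$ and partial answers otherwise. A survey can be found in \cite[section 6]{n}.

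These results concern, in effect, a single bundle for each pair $(n,d)$. Here we solve the problem for {\it every} bundle
$$
E=\cO(a_1)\oplus\dots\oplus\cO(a_n),\qquad a_1\ge\dots\ge a_n=:a.
$$
In other words, we decide which strata are non-empty when $G(\alpha;n,d,k)$ is stratified by splitting type. The earlier problem is the case of the open stratum. We assume that $n\ge2$ and $k\ge1$, and also that $a\ge1$, since otherwise there are no $\alpha$-stable systems \cite[Lemma 3.1]{ln1}.

It is convenient to use the slope as the parameter. Put
$$
s:=\frac{d+\alpha k}n,\qquad q:=\lfloor s\rfloor,\qquad \rho:=s-q,
$$
and let $J(E,k)$ be the set of those $s$ for which some $(E,V)$ with $\dim V=k$ is $\alpha$-stable. Let $b:=\lfloor d/(n-k)\rfloor$ if $k<n$ and $b:=\infty$ otherwise. Finally, put
$$
h(j):=k(j+1)-\sum_{i=1}^n\max\{j+1-a_i,0\}
$$
and, for any function $f$ of an integer variable,
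$$
f[s]:=(1-\rho)f(q-1)+\rho f(q).
$$

Our method is to replace $(E,V)$ by a graded module over a polynomial ring in two variables. Prescribing $E$ amounts to prescribing the Hilbert function of this module, which is $h$. Unlike splitting types, Hilbert functions add in exact sequences, and this lets us adapt arguments of Schofield \cite{sch} and Reineke \cite{r} for representations of quivers. The explicit results come from combining the resulting dimension count with a concavity property of Hilbert functions.

The translation is made in section 2 and families of modules are studied in section 3. In section 4 we define {\it $s$-stable} functions on $\{0,\dots,q\}$ by a finite and purely numerical induction, and prove

\medskip
\noindent{\bf Theorem \ref{thgen}.} {\em For all $E$ and $k$, the set $J(E,k)$ is an open interval, possibly empty. A number $s\notin\mathbb Z$ belongs to it if and only if $a_1<s<b$ and the restriction of $h$ to $\{0,\dots,q\}$ is $s$-stable.}
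\medskip

Section 5 contains the estimates needed for closed formulae. Call $(E,k)$ {\it exceptional} in the following two cases:
\begin{itemize}
\item[(E1)] $E=\cO(a)^n$ and $n^2+k^2-(a+1)nk>1$;
\item[(E2)] $k\ge2$, and $E=\cO(1)^k$ or $E=\cO(a_1)^k\oplus\cO(1)^k$ with $a_1\ge2$.
\end{itemize}
In section 6 we obtain

\medskip
\noindent{\bf Theorem \ref{thclosed}.} {\em Suppose $k\le2a+2$. If $(E,k)$ is exceptional, then $J(E,k)=\emptyset$. Otherwise $s\in J(E,k)$ if and only if the following hold:
\begin{itemize}
\item[(i)] $a_1<s<b$;
\item[(ii)] if $k\ge a+2$, then $\bar h[s]>(a+1)(s-\alpha)$, where
$$\bar h(j):=\min\{a(j+2),h(j)\};$$
\item[(iii)] if $k\ge q+2$ and $h(q)=1$, then
$$(1-\rho)\min\left\{q,\frac{n-k-1}{k-q-1}\right\}>s-\alpha.$$
\end{itemize}}
\medskip

The hypothesis holds for all $E$ when $k\le4$. For generic splitting type, (i) is the necessary condition of \cite[Propositions 4.1 and 4.2]{ln1}, and taking $k=3$ as well gives back the main theorem of \cite{ln2} (see Corollary \ref{cor3} and Remark \ref{remln}).

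For $k>2a+2$ we do not have a closed formula covering every bundle, and in general one must use Theorem \ref{thgen}. However, section 7 gives an explicit answer in a range where $k$ is not bounded in terms of $a$ (Theorem \ref{thlarge}). It also shows that, for any $k$, only the summands of small degree matter individually:

\medskip
\noindent{\bf Theorem \ref{thred}.} {\em Suppose that $E$ and $\widetilde E$ have the same rank, the same degree and the same summands of degree at most $\max\{1,k-2\}$. Then $J(E,k)$ and $J(\widetilde E,k)$ agree in the range $s>\max\{a_1,\widetilde a_1\}$.}
\medskip

The example in section 8 shows that, for each $a\ge1$, Theorem \ref{thclosed} becomes false at $k=2a+3$.

The ground field $\KK$ is algebraically closed and of any characteristic.

\section{The set up}

The subsystem $(\cO(a_1),0)$ shows that $s>a_1$ is necessary for $\alpha$-stability, and we assume this from now on. Since $h(j)=d-(n-k)(j+1)$ for $j\ge a_1-1$, we have
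\begin{equation}\label{eqh}
h[s]=k(s-\alpha),\qquad\qquad s<b\iff h(q)\ge0.
\end{equation}

Let $S=\KK[x,y]=\bigoplus_jH^0(\cO(j))$. By a {\it module} we mean a non-zero finite-dimensional graded $S$-module $M=M_0\oplus\dots\oplus M_q$ which is generated by $M_0$. Homomorphisms have degree $0$ unless otherwise stated. We write $h_M(j)=\dim M_j$ and define slopes by
$$
\sigma(f):=\frac{f[s]}{f(0)},\qquad \sigma(M):=\sigma(h_M).
$$
For a subspace $U\subset M_0$, let $SU$ be the submodule it generates. As in King's theory \cite{k}, we call $M$ {\it stable} ({\it semistable}) if
$$
\sigma(SU)>\sigma(M)\qquad(\sigma(SU)\ge\sigma(M))
$$
whenever $0\ne U\ne M_0$. It is equivalent to require the opposite inequalities for the quotients $M/SU$.

For a function $f$ on $\{0,\dots,q\}$, set $f(-1)=0$ and
$$
r_j(f):=2f(j-1)-f(j)-f(j-2)\qquad(1\le j\le q).
$$
We say that $f$ is {\it concave} if all $r_j(f)\ge0$. For instance, $r_j(h)$ is the multiplicity of $\cO(j)$ in $E$. The Koszul complex $M_{j-2}\ra M_{j-1}^2\ra M_j$ gives
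\begin{equation}\label{eqtor}
r_j(h_M)=\dim\Tor_1(M,\KK)_j-\dim\Tor_2(M,\KK)_j,
\end{equation}
and identifies $\Tor_2(M,\KK)_j$ with the socle of $M$ in degree $j-2$. Call $M$ {\it good} if it has no socle in degrees $\le q-2$. In this case $h_M$ is concave and there is a sequence
\begin{equation}\label{eqpres}
0\ra\bigoplus_{j=1}^qS(-j)^{r_j(h_M)}\ra M_0\otimes S\ra M\ra0
\end{equation}
which is exact in degrees $\le q$. If $M$ is good, then so is every non-zero $SU$.

Let $V$ be a vector space of dimension $k$. A linear map $V\ra H^0(E)$ is the same thing as a homomorphism $\bigoplus_iS(-a_i)\ra V^*\otimes S$. We denote by $M(E,V)$ its cokernel, truncated above degree $q$. Thus
$$
M(E,V)_j=\operatorname{coker}\big(\Hom(E,\cO(j))\ra V^*\otimes S_j\big)\qquad(0\le j\le q).
$$
This module has Hilbert function $h$ precisely when the displayed maps are injective. By \eqref{eqpres}, every good module with Hilbert function $h$ is of this form.

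\begin{lemma}\label{lemtrans}
The following are equivalent:
\begin{itemize}
\item[(a)] $V\ra H^0(E)$ is injective and $(E,V)$ is $\alpha$-stable;
\item[(b)] $M(E,V)$ has Hilbert function $h$ and is stable.
\end{itemize}
\end{lemma}

\begin{proof}
Put $M=M(E,V)$ and $\theta(F,W)=\deg F+\alpha\dim W-s\rk F$. Then $\alpha$-stability means that $\theta<0$ on all proper non-zero subsystems. This holds for $W=0$, because $s>a_1$.

For $W=V$ we have $\theta(F,V)=s\rk(E/F)-\deg(E/F)$. If a non-zero map $E\ra\cO(j)$ with $j\le q$ kills $V$, its kernel has $\theta\ge0$. If there is no such map, then all summands of any $E/F$ with $V\subset H^0(F)$ have degree at least $q+1$, and $\theta<0$. So the condition for $W=V$ is equivalent to $h_M=h$. We now assume this, so that $\sigma(M)=s-\alpha$.

Let $W\subset V$ have dimension $w$ with $0<w<k$, and put $N=M/SW^\perp$. Then $N_j$ is the cokernel of $\Hom(E,\cO(j))\ra W^*\otimes S_j$. If $W$ maps into $H^0(F)$ for a subbundle $F$, this map factors through $\Hom(F,\cO(j))$. The summands of $F$ have degree at most $q$, so the latter space has dimension $(j+1)\rk F-\deg F$ for $j=q-1,q$. Hence
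\begin{equation}\label{eqtheta}
h_N[s]\ge ws-s\rk F+\deg F=\theta(F,W)+w\sigma(M).
\end{equation}
If $M$ is stable, it follows that $\theta(F,W)<0$. Taking $F=0$ and noting that $\alpha>0$, we see also that $W$ cannot map to zero. Nor can $V$, since $h_M=h$. Thus (b) implies (a).

Conversely, given $W$, divide the cokernel of $W\otimes\cO\ra E$ by its torsion and by its summands of degree $>q$. Call the result $G$ and let $F=\ker(E\ra G)$. For $j\le q$, the maps $E\ra\cO(j)$ which kill $W$ are exactly those which factor through $G$. So equality holds in \eqref{eqtheta} for this $F$, and (a) gives $\sigma(N)<\sigma(M)$.
\end{proof}

\section{Families of modules}

For functions $f,g$ on $\{0,\dots,q\}$, extended by zero, define
\begin{align*}
\chi(f,g)&:=\sum_jf(j)\big(g(j)-2g(j+1)+g(j+2)\big)\\
&\phantom{:}=f(0)g(0)-\sum_{j=1}^qr_j(f)g(j).
\end{align*}
Given modules $M$ and $N$, put $C^i=\bigoplus_j\Hom_\KK(M_j,N_{j+i})$ and consider the complex
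\begin{equation}\label{eqcx}
C^0\ra C^1\oplus C^1\ra C^2
\end{equation}
with maps $\zeta\mapsto(x\zeta-\zeta x,y\zeta-\zeta y)$ and $(\xi,\eta)\mapsto x\eta-\eta x-y\xi+\xi y$. The kernel of the first map is $\Hom(M,N)$. The kernel $Z(M,N)$ of the second parametrises the module structures on $N\oplus M$ with submodule $N$ and quotient $M$. Any such extension is again generated in degree $0$.

\begin{lemma}\label{lemeuler}
The second map in \eqref{eqcx} is surjective. Consequently
$$
\dim Z(M,N)=\dim C^0-\chi(h_M,h_N),\qquad \dim\Hom(M,N)\ge\chi(h_M,h_N).
$$
\end{lemma}

\begin{proof}
Under the trace pairing, the annihilator of the image consists of the $S$-linear maps $N\ra M$ of degree $-2$. These vanish on $N_0$, hence on $N$.
\end{proof}

Let $f$ have non-negative integer values, with $f(0)>0$. We call $f$ {\it admissible} if $f(j)/(j+1)$ is non-increasing on $\{0,\dots,q\}$; this is automatic if $f$ is concave. Let $R_f$ be the variety of module structures, generated in degree $0$, on $\bigoplus_j\KK^{f(j)}$. The isomorphism classes in $R_f$ are the orbits of $G_f:=\prod_jGL(f(j))$.

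Goodness is an open condition on $R_f$. So are stability and semistability: they can be tested on all graded submodules $M'$ with $0\ne M'_0\ne M_0$, and having a graded submodule with a given Hilbert function is a closed condition.

Part (a) of the next lemma is the two-variable case of Macaulay's theorem for modules \cite{h}. For cyclic modules, (b) goes back to Iarrobino (see \cite{iy}). We give proofs in the form we need.

\begin{lemma}\label{lemR}\
\begin{itemize}
\item[(a)] $R_f\ne\emptyset$ if and only if $f$ is admissible.
\item[(b)] In this case $R_f$ is smooth and irreducible of dimension $\dim G_f-\chi(f,f)$.
\item[(c)] If $f$ is concave, the general module in $R_f$ is good.
\end{itemize}
\end{lemma}

\begin{proof}
Put $u=f(0)$.

(a): A non-zero subspace $I\subset S_j$ satisfies $\dim S_1I>\dim I$. So the Hilbert function of a cyclic module can increase from $j$ to $j+1$ only if its value at $j$ is $j+1$, and then only by $1$. Filtering a module by cyclic ones, we get $f(j+1)\le f(j)+f(j)/(j+1)$.

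Conversely, order the monomials of degree $j$ in $S^u$ as $x^je_1,\dots,y^je_1,x^je_2,\dots$ and keep the first $f(j)$. If $f(j)=p(j+1)+r$ with $0\le r\le j$, admissibility gives $f(j+1)\le p(j+2)+r$. Hence the monomials kept are closed under division, and they form a basis of a quotient of $S^u$.

(b): By Lemma \ref{lemeuler} with $N=M$, the equation $xy=yx$ has surjective differential at each point of $R_f$. This gives smoothness and the dimension.

Only finitely many sets of graded Betti numbers occur on $R_f$, and their alternating sums depend only on $f$. After adding trivial complexes, we can therefore find fixed graded free $S$-modules $A$ and $B$ such that every $M\in R_f$ has a resolution
$$
0\ra A\ra B\ra S^u\ra M\ra0.
$$
Let $\Omega$ be the variety of pairs of maps $A\ra B\ra S^u$ whose associated sequence of bundles on $\PP^1$ is short exact. It is a principal $GL(u)$-bundle over the open subset of $\Hom(A,B)$ consisting of subbundle inclusions with trivial cokernel, so it is irreducible. At each point of $\Omega$ the sequence $0\ra A\ra B\ra S^u$ is exact, so its cokernel has Hilbert function $f$. Choosing bases in the cokernels gives an irreducible variety mapping onto $R_f$.

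(c): At a general point of $\Omega$, the map $A\otimes_S\KK\ra B\otimes_S\KK$ has maximal rank in each degree. So one of the two terms in \eqref{eqtor} vanishes. If $r_j(f)\ge0$, then $\Tor_2(M,\KK)_j=0$.
\end{proof}

Together with Lemma \ref{lemtrans} and \eqref{eqh}, this gives

\begin{cor}\label{corJ}
We have $s\in J(E,k)$ if and only if $a_1<s<b$ and the general module in $R_h$ is stable.
\end{cor}

Suppose that $f=f_1+\dots+f_r$ with all $f_i$ admissible. Let $\Fl(f_1,\dots,f_r)$ be the variety of modules $M\in R_f$ equipped with a filtration $0=M^0\subset\dots\subset M^r=M$ such that $M^i/M^{i-1}$ is generated in degree $0$ and has Hilbert function $f_i$.

\begin{lemma}\label{lemflag}
$\Fl(f_1,\dots,f_r)$ is irreducible of dimension
$$\dim R_f+\sum_{i<j}\chi(f_i,f_j).$$
\end{lemma}

\begin{proof}
Write $f\cdot g=\sum_jf(j)g(j)$. Our variety is a fibre bundle over the variety of graded flags, which has dimension $\sum_{i<j}f_i\cdot f_j$. By Lemma \ref{lemeuler}, the fibre is an iterated vector bundle over $\prod R_{f_i}$, of relative dimension $\sum_{i<j}(f_i\cdot f_j-\chi(f_j,f_i))$. Now use Lemma \ref{lemR}(b).
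\end{proof}

\section{The general case}

We define two properties of an admissible function $f$ by induction on $f(0)$.
\begin{itemize}
\item $f$ is {\it $s$-semistable} unless $f=f_1+\dots+f_r$, where $r\ge2$, each $f_i$ is $s$-semistable and
$$
\sigma(f_1)<\dots<\sigma(f_r),\qquad\sum_{i<j}\chi(f_i,f_j)=0.
$$
\item $f$ is {\it $s$-stable} if it is concave and $s$-semistable, and $\chi(f_1,f_2)<0$ whenever $f=f_1+f_2$ with $f_1$ $s$-stable, $f_2$ $s$-semistable and $\sigma(f_1)=\sigma(f_2)$.
\end{itemize}
Each step involves only finitely many decompositions. The first definition is modelled on Reineke's criterion for quivers \cite{r}.

\begin{proposition}\label{propss}
An admissible function $f$ is $s$-semistable if and only if the general module in $R_f$ is semistable.
\end{proposition}

\begin{proof}
We first check that every module $M$ has a unique filtration $M^i=SU_i$ whose quotients are semistable with strictly increasing slopes $\sigma_i$. Since $S(U\cap U')\subset SU\cap SU'$, the function $\tau(U):=h_{SU}[s]$ satisfies
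$$
\tau(U+U')+\tau(U\cap U')\le\tau(U)+\tau(U').
$$
So there is a largest subspace $U_1$ minimising $\tau(U)/\dim U$. Repeating the argument for $M/SU_1$ gives such a filtration. Conversely, for any such filtration and any $U$,
$$
\tau(U)\ge\sum_i\sigma_i\dim\big((U\cap U_i)/(U\cap U_{i-1})\big).
$$
This shows that $U_1$ is the largest minimising subspace, and uniqueness follows.

The modules whose filtration has type $(f_1,\dots,f_r)$ therefore form the injective image of an open subset of $\Fl(f_1,\dots,f_r)$. For $r\ge2$ and increasing slopes, this subset is non-empty exactly when all $f_i$ are $s$-semistable, by induction. By Lemma \ref{lemflag}, its image is then dense exactly when $\sum_{i<j}\chi(f_i,f_j)=0$. The general module fails to be semistable if and only if one of these finitely many images is dense.
\end{proof}

\begin{proposition}\label{propst}
Suppose $s\notin\mathbb Z$. A concave admissible function $f$ is $s$-stable if and only if the general module in $R_f$ is stable.
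\end{proposition}

\begin{proof}
We use induction on $f(0)$ and may assume that $f$ is $s$-semistable. The general $M\in R_f$ is then semistable and good.

Suppose it is not stable, and take a minimal $U\ne0$ with $\sigma(SU)=\sigma(f)$. Then $SU$ is stable and good, while $M/SU$ is semistable of the same slope. Some pair $(f_1,f_2)$ of Hilbert functions arises in this way for a dense set of $M$. Lemma \ref{lemflag} gives $\chi(f_1,f_2)\ge0$, so $f$ is not $s$-stable.

Conversely, let $f=f_1+f_2$ be a decomposition as in the definition, but with $\chi(f_1,f_2)\ge0$. Fix a semistable $N\in R_{f_2}$ and let $L\in R_{f_1}$ be general, hence stable and good.

If $\chi(f_1,f_1)>0$, then $\chi(f_1,f)>0$. By Lemma \ref{lemeuler}, $L$ has a non-zero map to every $M\in R_f$. The image is a proper submodule of slope at most $\sigma(f)$, so $M$ is not stable.

If $\chi(f_1,f_1)\le0$, then $R_{f_1}$ has no dense orbit, as scalars act trivially. Filter $N$ with stable quotients $N^i$ of slope $\sigma(f)$; we may suppose that $L$ is isomorphic to none of them. By stability, a non-zero map $L\ra N^i$ is surjective, and bijective in degree $0$. Since the slopes agree and $0<\rho<1$, it is also bijective in degrees $q-1$ and $q$. Since $L$ is good, its kernel is then zero, which is impossible. Thus $\Hom(L,N)=0$.

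Now $\Hom(L,N)$ is the tangent space at $L$ to the fibre of $\Fl(f_1,f_2)\ra R_f$ over $L\oplus N$. So this map is generically finite, and it is dominant by Lemma \ref{lemflag}. Again the general $M$ is not stable.
\end{proof}

\begin{theorem}\label{thgen}
For all $E$ and $k$, the set $J(E,k)$ is an open interval, possibly empty. A number $s\notin\mathbb Z$ belongs to it if and only if $a_1<s<b$ and the restriction of $h$ to $\{0,\dots,q\}$ is $s$-stable.
\end{theorem}

\begin{proof}
For fixed $V$, $\alpha$-stability amounts to finitely many strict linear inequalities in $s$, one for each pair $(\rk F,\dim W)$, so it holds on an open interval. For fixed $\alpha$, it is an open condition on the Grassmannian of subspaces $V$. Any two points of $J(E,k)$ therefore lie in the interval of a single $V$. This proves the first assertion. The second follows from Corollary \ref{corJ} and Proposition \ref{propst}.
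\end{proof}

\begin{rem}
{\em The finite end-points of these intervals are rational with denominator at most $nk$. So an integer $s$ lies in $J(E,k)$ if and only if both $s\pm\frac1{nk+1}$ do, and the theorem decides this case too. Note also that $J(E,k)$ is independent of $\KK$.}
\end{rem}

\section{Destabilising subspaces}

Suppose that $a_1<s<b$ and that $M\in R_h$ is general. Let $U\subset M_0$ be a subspace of dimension $u$, with $0<u<k$, and put
$$
w=k-u,\qquad f=h_{SU},\qquad\varphi=h-f.
$$
The module $SU$ is good. Let $g_1,\dots,g_p$ be the degrees less than $q$ of its relations in \eqref{eqpres}, and put $e=\sum g_i$ and $c=r_q(f)$. Then all $g_i\ge a$ and
\begin{equation}\label{eqf}
\begin{aligned}
f(q-1)&=uq-\sum(q-g_i),\\
f(q)&=u(q+1)-\sum(q+1-g_i)-c.
\end{aligned}
\end{equation}
Since $M$ is general, Lemma \ref{lemflag} gives $\chi(f,\varphi)\ge0$, that is
\begin{equation}\label{eqcount}
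\sum_{i=1}^p\varphi(g_i)+c\,\varphi(q)\le uw.
\end{equation}
We shall use the ratios
$$
\nu'=\frac{f(q-1)}u,\quad\varepsilon'=\frac{f(q)}u,\quad
\nu=\frac{\varphi(q-1)}w,\quad\varepsilon=\frac{\varphi(q)}w
$$
and
$$
\gamma=\frac{e+qc}u=(q+1)\nu'-q\varepsilon'.
$$
Concavity of $f$ shows that $\nu'>0$.

Call $U$ {\it destabilising} if $\sigma(f)\le\sigma(h)$, or equivalently
\begin{equation}\label{eqdest}
(1-\rho)\nu'+\rho\varepsilon'\le(1-\rho)\nu+\rho\varepsilon.
\end{equation}
Call it {\it saturated} if it equals $\overline U:=\{v\in M_0\mid S_{q-1}v\subset SU\}$. Passing from $U$ to $\overline U$ changes neither $f(q-1)$ nor $f(q)$. If $U$ is destabilising, then $f[s]<h[s]$, so $\overline U\ne M_0$. Hence, if $M$ is not stable, it has a saturated destabilising subspace. We say that such a subspace is of {\it type I} if $\nu\ge\nu'$ and of {\it type II} if $\nu<\nu'$.

For the rest of this section we assume that $q>a$.

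\begin{lemma}\label{lemineq}
If $U$ is saturated, there is a concave function $\psi\le\varphi$ with integer values which agrees with $\varphi$ at $0$, $q-1$ and $q$. Moreover
\begin{equation}\label{eqA}
u\nu'\ge e\,\frac{q\nu-1}{q-1}+qc\varepsilon
\end{equation}
and
\begin{equation}\label{eqB}
\nu'\ge\varepsilon\gamma+\frac eu\left(\frac{q\nu-1}{q-1}-\varepsilon\right)\ge\varepsilon\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Divide $M/SU$ by its largest graded submodule concentrated in degrees $\le q-2$. Since $U$ is saturated, nothing is lost in degree $0$. The quotient is good, and we take $\psi$ to be its Hilbert function. Concavity gives
\begin{equation}\label{eqconc}
\varphi(j)\ge w\left(1+\frac{(\nu-1)j}{q-1}\right)\qquad(0\le j\le q-1)
\end{equation}
and also $q\nu-1\ge(q-1)\varepsilon$. Inserting \eqref{eqconc} in \eqref{eqcount}, we find
$$
u-p\ge\frac{(\nu-1)e}{q-1}+c\varepsilon.
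$$
By \eqref{eqf}, $q(u-p)=u\nu'-e$, and \eqref{eqA} follows. Substituting $qc=u\gamma-e$ gives \eqref{eqB}.
\end{proof}

\begin{lemma}\label{lemI}
Suppose $U$ is of type I. Then
\begin{equation}\label{eqI}
\frac1u\sum(q-g_i)\ge\frac{nq-d}k>0.
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] if $\nu\ge1$ and $e\ge u$, then all $g_i=1$ and {\em(E2)} holds;
\item[(b)] if $a\ge2$, then $e<u$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\nu'\le h(q-1)/k\le\nu$, and the first of these inequalities gives \eqref{eqI}.

(a): Here $\frac{q\nu-1}{q-1}\ge\nu$, with equality only for $\nu=1$. So \eqref{eqA} forces $\nu=\nu'=1$, $e=u$ and $c\varepsilon=0$. By \eqref{eqf}, $p=u$, so all $g_i=1$. Now $f(1)=u$, and $\varphi(1)\le w$ by \eqref{eqcount}. Thus $h(1)\le k=h(0)=h(q-1)$. By concavity, $h$ is constant on $\{0,\dots,q-1\}$, which means that
$$
E=\cO(q)^{k-h(q)}\oplus\cO(1)^k.
$$
If $h(q)<k$, then $a_1=q$, so $\rho>0$ and $\varepsilon'\le\varepsilon$. Hence $\varepsilon'<1$ and $c=u-f(q)>0$. It follows that $\varepsilon=0$, and so $h(q)=0$.

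(b): By (a) it is enough to exclude $\nu<1$. Since $h(a-1)=ka$ and $h(q)\ge0$, concavity gives
\begin{equation}\label{eqnu}
\nu\ge\frac{h(q-1)}k\ge\frac a{q+1-a}>\frac1q.
\end{equation}
If $\nu<1$, then $\sum(q-g_i)>u(q-1)$. As $g_i\ge a$, this implies $e>ua(q-1)/(q-a)$. Now \eqref{eqA} yields $\nu(q-a)>a(q\nu-1)$, that is $\nu((a-1)q+a)<a$. For $a\ge2$ this contradicts \eqref{eqnu}.
\end{proof}

\begin{lemma}\label{lemII}
Suppose $U$ is of type II. Then $\varepsilon>h(q)/k>\varepsilon'$, $\gamma>d/k$ and
\begin{equation}\label{eqII}
q+1<\frac1\varepsilon+\frac q\gamma.
\end{equation}
If $k\le n$, then $1/\varepsilon>q+1-q/a\ge a$.
\end{lemma}

\begin{proof}
By \eqref{eqdest}, $\varepsilon>\varepsilon'$, and $h(q)/k$ lies strictly between them. Similarly $\nu'>h(q-1)/k$, so $k\gamma>(q+1)h(q-1)-qh(q)=d$. By \eqref{eqB},
$$
(q+1)\varepsilon\gamma\le(q+1)\nu'=\gamma+q\varepsilon'<\gamma+q\varepsilon,
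$$
which is \eqref{eqII}. If $k\le n$, then $\gamma>a$. The last inequality is $(a-1)(q-a)\ge0$.
\end{proof}

\section{The case $k\le2a+2$}

We keep the notation of section 5. Conditions (i)--(iii) are those listed in the introduction. The first two lemmas hold for all $k$.

\begin{lemma}\label{lemnec}
If $s\in J(E,k)$, then $(E,k)$ is not exceptional and {\em(i)--(iii)} hold.
\end{lemma}

\begin{proof}
By Corollary \ref{corJ}, (i) holds and $M$ is stable. Case (E1) violates the Brill--Noether inequality $k(d+n-k)\ge n^2-1$, which is necessary by \cite[Corollary 3.3]{ln1}.

In case (E2), $h(0)=h(1)=k$ and $h$ takes only the values $0$ and $k$ on $\{0,\dots,q\}$. The pencil of square matrices $M_0\ra M_1$ has a singular member, so some non-zero $v\in M_0$ is killed by a non-zero linear form. Then $h_{Sv}\le\min\{1,h\}=h/k$, contradicting stability.

For (ii), note that a relation of $M$ of degree $a$ lies in $U\otimes S_a$ for some $U$ of dimension $a+1$. Then $f(j)\le\bar h(j)$ for $j\ge a-1$, so stability gives (ii).

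For (iii), suppose $k\ge q+2$ and $h(q)=1$. If $q=a$, then $n=k(a+1)-1$ and (E1) holds; so $q>a$. Let $U$ be the kernel of $M_0\ra\Hom(S_q,M_q)\simeq S_q^*$. It is saturated, with $0<w\le q+1$, $\varepsilon=1/w$ and $\gamma=(q+1)\nu'$. By \eqref{eqB}, $w=q+1$, so $M_0\ra S_q^*$ is surjective. Hence so is $M_{q-1}\ra S_1^*$, and this map kills $(SU)_{q-1}$. We obtain
$$
u=k-q-1,\qquad f(q)=0,\qquad f(q-1)\le\min\{uq,h(q-1)-2\}.
$$
Since $h(q-1)=n-k+1$, stability gives (iii).
\end{proof}

The next lemma is a known fact about bundles $\cO(a)^n$ (compare \cite[Theorem 4.5]{ln2} and \cite{nt}), which follows quickly from \eqref{eqcount}.

\begin{lemma}\label{lemqa}
If $q=a$, {\em(i)} holds and $(E,k)$ is not exceptional, then $M$ is stable.
\end{lemma}

\begin{proof}
Here $E=\cO(a)^n$, $\rho>0$ and $\nu=\nu'=q$. A destabilising subspace would satisfy
$$
kc\ge nu,\qquad k\varphi(q)\ge h(q)w,\qquad c\varphi(q)\le uw.
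$$
So $nh(q)\le k^2$, while $nh(q)\ge k^2-1$ because (E1) fails. If $nh(q)=k^2$, then $\frac nk+\frac kn=a+1$, which forces $n=k$ and $a=1$. This is (E2). If $nh(q)=k^2-1$, then $n$ and $h(q)$ are prime to $k$, so the first two inequalities are strict. Moreover one of $n$, $h(q)$ is at least $k$. Hence
$$
k^2c\varphi(q)\ge(k^2-1)uw+nu+h(q)w+1>k^2uw,
$$
a contradiction.
\end{proof}

\begin{proposition}\label{propI}
Suppose that $k\le2a+2$, $q>a$ and $(E,k)$ is not exceptional. If $M$ has a subspace of type I, then {\em(ii)} fails.
\end{proposition}

\begin{proof}
We show first that $e<u$. By Lemma \ref{lemI}, we need only rule out the case $a=1$, $\nu<1$. There $0<\nu'\le\nu<1$ and $k\le4$, so $u=w=2$ and $f(q-1)=\varphi(q-1)=1$. If $q=2$, then $h(1)=2$ and $h(2)\ge0$ give $E=\cO(1)^6$, which satisfies (E1). If $q\ge3$, then \eqref{eqconc} gives $\varphi(j)\ge2$ for $j\le q-2$. So $\varphi(j)\ge2(q-j)/(q-1)$ for $1\le j\le q-1$. Since $\sum(q-g_i)=2q-1$, this contradicts \eqref{eqcount}.

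We now have $0<pa\le e<u\le2a+1$, so $p\le2$ and $k\ge a+2$. Note that
$$
\varphi(a)=w(a+1)-r_a(h)+r_a(f).
$$
If $p=2$, then $g_1=g_2=a$, $u=2a+1$ and $w=1$. By \eqref{eqI}, $nq-d<3(q-a)$, so $r_a(h)\le2$. Then $2\varphi(a)\ge2a+2>uw$, contradicting \eqref{eqcount}. So $p=1$. Write $g=g_1$. Since $u\ge g+1\ge k/2$, \eqref{eqI} gives
\begin{equation}\label{eqtwo}
\sum_{i=1}^n(q-a_i)\le\frac ku(q-g)\le2(q-g).
\end{equation}

{\it Case 1}: $a_{n-1}\le g$. Then equality holds throughout \eqref{eqtwo}. It follows that $g=a$, $u=w=a+1$, $\nu=\nu'$ and $r_a(h)=2$. So $\varphi(a)=uw-1$ and $c\varphi(q)\le1$. If $\rho>0$, then \eqref{eqdest} gives $\varphi(q)\ge f(q)=a(q+2)-c$. This forces $c\varphi(q)=0$, whence $f(q)\ge\bar h(q)$. Since $f(q-1)=a(q+1)$, we have for every $\rho$
$$
\bar h[s]\le f[s]\le(a+1)(s-\alpha).
$$

{\it Case 2}: $a_{n-1}>g$. Up to degree $g$, all relations of $M$ are multiples of a single element of $M_0\otimes S_a$. A non-zero multiple of it lies in $U\otimes S$, so the element itself does. Hence $g=a$ and $\varphi(a)=w(a+1)$. Put $z=u-a-1\ge0$. Then \eqref{eqf} and \eqref{eqcount} read
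$$
f(q-1)=a(q+1)+zq,\qquad f(q)=a(q+2)+z(q+1)-c
$$
and $c\varphi(q)\le zw$. As $\nu\le q$, we have $f(q-1)\ge\bar h(q-1)+z\nu$.

We claim that also $f(q)\ge\bar h(q)+z\varepsilon$. This is clear if $\varphi(q)=0$, and if $c=0$ it follows from $\varepsilon\le q+1$. Otherwise $c\le zw$ and $\varepsilon\le z$, so
$$
c+z\varepsilon\le z(w+z)=z(k-a-1)\le z(q+1),
$$
which proves the claim. Therefore $\bar h[s]+z\sigma(\varphi)\le f[s]\le u(s-\alpha)$. Since $\sigma(\varphi)\ge s-\alpha$, we again get $\bar h[s]\le(a+1)(s-\alpha)$.
\end{proof}

\begin{proposition}\label{propII}
Suppose that $k\le2a+2$, $q>a$ and $(E,k)$ is not exceptional. If $M$ has a subspace of type II, then {\em(iii)} fails.
\end{proposition}

\begin{proof}
If $\varepsilon\ge1$, then $\gamma<1$ by \eqref{eqII}. As $u\gamma$ is an integer, $d/k<\gamma<1-1/k$. So $2a\le d<k-1$, which leaves only $E=\cO(a)^2$ with $k=2a+2$. This satisfies (E1). Hence $\varepsilon<1$ and $h(q)<k$.

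If $k>n$, we would have $h(q)\ge d+q+1>k$. So $k\le n$, and $1/\varepsilon>a$ by Lemma \ref{lemII}. Suppose $f(q)\ge1$. Then $u\ge1/\varepsilon'>a$ and $w>a\varphi(q)\ge a$, so $u=w=a+1$. But then $\varphi(q)\ge2$ and $w>2a$, which is absurd. Thus $f(q)=0$ and $\gamma=(q+1)\nu'$. Now \eqref{eqB} gives $w\ge(q+1)\varphi(q)$. As $w\le2a+1$, we conclude that
$$
h(q)=\varphi(q)=1,\qquad z:=w-q-1\ge0,\qquad k\ge q+2.
$$
Since $(1-\rho)\nu'\le s-\alpha$, it remains to prove that
$$
\nu'\ge\min\left\{q,\frac{n-k-1}{k-q-1}\right\}.
$$

If $p=0$, then $\nu'=q$. Otherwise $e\ge a$, while $u+z=k-q-1\le a$. So
$$
\frac eu\ge\frac a{a-z}\ge\frac q{q-z}.
$$
Put $\delta=\varphi(q-1)-2$. Multiplied by $w$, the first inequality of \eqref{eqB} becomes
$$
z\nu'\ge\frac eu\cdot\frac{q\delta-z}{q-1}.
$$
If $\delta\ge1$, then $q\delta-z\ge(q-z)\delta$, so $z\nu'\ge\delta$. This is also true if $\delta\le0$. Hence
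$$
(k-q-1)\nu'\ge f(q-1)+\delta=h(q-1)-2=n-k-1,
$$
as required.
\end{proof}

\begin{theorem}\label{thclosed}
Suppose $k\le2a+2$. If $(E,k)$ is exceptional, then $J(E,k)=\emptyset$. Otherwise $s\in J(E,k)$ if and only if conditions {\em(i)--(iii)} hold.
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{lemnec}. Conversely, if $(E,k)$ is not exceptional and the conditions hold, then the general $M\in R_h$ is stable, by Lemma \ref{lemqa} when $q=a$ and by Propositions \ref{propI} and \ref{propII} when $q>a$. Now apply Corollary \ref{corJ}.
\end{proof}

In particular, if $k\le a+1$ and $(E,k)$ is not exceptional, then $J(E,k)$ is given by (i) alone. This covers $k\le2$. For $k=3$ the result takes the following form.

\begin{cor}\label{cor3}
The set $J(E,3)$ is empty if $E$ is one of
$$
\cO(a)^{3a+3},\quad\cO(1)^3,\quad\cO(1)^5,\quad\cO(a_1)^3\oplus\cO(1)^3.
$$
For all other $E$ it is given by $a_1<s<b$, unless $\cO(1)$ occurs exactly once in $E$. In that case, write $2d-3=(2n-3)v+r$ with integers $v$ and $0\le r<2n-3$. Then one must add the conditions
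$$
s>v,\qquad(s-v)\min\{2n-3,\ r+d-(n-3)(v+1)\}>r.
$$
\end{cor}

\begin{proof}
The list consists of the exceptional cases with $a_1<b$. Condition (iii) applies only to $\cO(1)^5$. Condition (ii) applies only when $a=1$, and says that $D[s]>0$, where
$$
D(j):=3\bar h(j)-2h(j)=\min\{3j+6-2h(j),h(j)\}.
$$
If $\cO(1)$ occurs at least twice, then $h(j)\le j+3$, so $D(j)\ge\min\{j,h(j)\}$. Thus (ii) follows from (i) unless $E=\cO(1)^6$, which is on the list. In the remaining case we use
$$
D(j-1)=\min\{(2n-3)(j-v)-r,\ d-(n-3)j\}\qquad(a_1\le j\le b).
$$
This is negative for $j<v$, equal to $-r$ for $j=v$ and non-negative for $j>v$. It is positive for $v<j<b$. Linear interpolation gives the stated conditions.
\end{proof}

\begin{rem}\label{remln}
{\em For $E=\cO(2)^{n-1}\oplus\cO(1)$ with $n=2,\dots,7$, the corollary gives the lower bounds $1,\frac23,\frac35,\frac34,1,\frac32$ for $\alpha$. These are the six special values in \cite[Theorems 8.4 and 9.2]{ln2}. The pair $(n,d)=(6,9)$ excluded there comes from (E2).

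For $k=4$ and $E=\cO(2)\oplus\cO(1)^5$, condition (i) is $2<s<3$. In this range (ii) holds and (iii) says $s<\frac52$. The result is $\frac54<\alpha<2$, in agreement with \cite[Proposition 10.1]{ln2}.}
\end{rem}

\section{Larger values of $k$}

When $k<n$, the number $h(b-1)$ is the remainder of $d$ on division by $n-k$.

\begin{theorem}\label{thlarge}
Suppose that $2\le a<a_1<b$ and $k(a_1-a)\le a(na_1-d)$. If $k\ge n$, or $h(b-1)=0$, or $h(b-1)\ge k/a$, then $J(E,k)=(a_1,b)$. In the remaining cases $J(E,k)=(a_1,s_1)$ with $b-1<s_1\le b$.
\end{theorem}

\begin{proof}
Let $a_1<s<b$. The ratio $(nq-d)/(q-a)$ increases with $q$. So, by \eqref{eqI}, a subspace of type I would satisfy
$$
\frac eu\ge\frac a{q-a}\cdot\frac{nq-d}k\ge\frac{a(na_1-d)}{k(a_1-a)}\ge1,
$$
contradicting Lemma \ref{lemI}(b).

Suppose there is a subspace of type II. If $k\ge n$, then $h(q)\ge d>a(n-1)\ge k$. So $\varepsilon$ and $\gamma$ both exceed $1$, contradicting \eqref{eqII}. Hence $k<n$, and Lemma \ref{lemII} gives $h(q)>0$ and
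$$
\frac k{h(q)}>q+1-\frac qa\ge a.
$$
If $q\le b-2$, then $h(q+1)\ge0$, and concavity gives $h(q)\ge ka/(q+2-a)$. Then $k/h(q)\le q/a\le q-q/a$, a contradiction. So $q=b-1$ and $0<h(b-1)<k/a$. Even then, there are only finitely many possible $f$, and \eqref{eqdest} fails for all those of type II when $\rho$ is small enough. The result follows, since $J(E,k)$ is an open interval.
\end{proof}

\begin{theorem}\label{thred}
Suppose that $E$ and $\widetilde E$ have the same rank, the same degree and the same summands of degree at most $\max\{1,k-2\}$. Then $J(E,k)$ and $J(\widetilde E,k)$ agree in the range $s>\max\{a_1,\widetilde a_1\}$.
\end{theorem}

\begin{proof}
Put $t=\max\{1,k-2\}$. We can assume $s<b$. The functions $h$ and $\widetilde h$ agree for $j\le t$ and for $j\ge q-1$. If $q\le t+2$ or $q=a$, then $E\simeq\widetilde E$. So assume that $q\ge t+3>k$ and $q>a$. Suppose that the general $M\in R_h$ has a saturated destabilising subspace $U$. By symmetry it is enough to show that the general $\widetilde M\in R_{\widetilde h}$ is not stable.

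We claim that all $g_i\le t$. If not, then $e\ge k-1\ge u$ and some $g_i\ne1$. The function $\psi$ of Lemma \ref{lemineq} has $\psi(q)\ge0$ and is strictly decreasing once it has dropped below $w$. So
$$
\varphi(j)\ge\min\{w,q-j\}\ge\frac{w(q-j)}{q-1}\qquad(1\le j\le q-1).
$$
By \eqref{eqcount}, $\sum(q-g_i)\le u(q-1)$, that is $\nu'\ge1$. Lemma \ref{lemI}(a) now shows that $U$ is of type II. As $\gamma\ge e/u\ge1$, \eqref{eqII} gives $\varepsilon'<\varepsilon<1$. Hence $\gamma=\nu'+q(\nu'-\varepsilon')>q/u$, and \eqref{eqII} gives $q+1<w+u=k$. This contradiction proves the claim.

Write $M=(M_0\otimes S)/I$. Let $M^\sharp$ be the module obtained by replacing $I_j$ by $S_{j-t}I_t$ for $t<j<q$. It maps onto $M$, bijectively in degrees $\le t$ and in degree $q$. The modules $M^\sharp$ and $\widetilde M^\sharp$ have the same Hilbert function $h^\sharp$, and the claim gives
$$
\chi(f,h^\sharp-f)=\chi(f,h-f).
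$$

Any submodule $SU'\subset M$ with Hilbert function $f$ has its relations \eqref{eqpres} in degrees $\le t$ and in degree $q$. It therefore lifts isomorphically to $M^\sharp$. So the fibre of $\Fl(f,h-f)$ over $M$ is an open subset of the fibre of $\Fl(f,h^\sharp-f)$ over $M^\sharp$, namely the set of submodules which inject into $M$. Since $M$ is general, this open subset has dimension $\chi(f,h-f)$. By Lemma \ref{lemflag} and semicontinuity of fibre dimension, $\Fl(f,h^\sharp-f)\ra R_{h^\sharp}$ is dominant.

It follows that every module in $R_{h^\sharp}$ has a graded submodule with Hilbert function $f$, this being a closed condition. In particular $\widetilde M^\sharp$ has one, and its image in $\widetilde M$ violates stability.
\end{proof}

\section{An example for $k=2a+3$}

Let $q>a\ge1$ and $k=2a+3$, and take
$$
E=\cO(q)^{(a+1)(q+1)+a}\oplus\cO(a)^2.
$$
The pair $(E,k)$ is not exceptional, and
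$$
h(q-1)=2a(q+1)+q,\qquad h(q)=a(q+2).
$$

\begin{proposition}
If $0<\rho<1$ and
$$
\frac{q-a}{a(a+2)(q+2)}<\frac\rho{1-\rho}\le\frac{2(q-a)}{a(q+2)},
$$
then $s=q+\rho$ satisfies {\em(i)--(iii)}, but $s\notin J(E,k)$.
\end{proposition}

\begin{proof}
Since $h(q)>1$, (i) holds and (iii) does not apply. We have
$$
k\bar h[s]-(a+1)h[s]=\rho a(a+2)(q+2)-(1-\rho)(q-a)>0,
$$
so (ii) holds. On the other hand, the two relations of degree $a$ of a general $M\in R_h$ lie in $U\otimes S_a$ for some $U$ of dimension $2a+2$. Then $f(q-1)\le2a(q+1)$ and $f(q)\le h(q)$, so
$$
kf[s]-(2a+2)h[s]\le\rho a(q+2)-2(1-\rho)(q-a)\le0.
$$
Thus $M$ is not stable, and Corollary \ref{corJ} applies.
\end{proof}

\end{document}
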